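\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{nothing}[theorem]{}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bx}{\mathbf{x}}
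\newcommand{\bv}{\mathbf{v}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\muhat}{{\bm\mu}}
\newcommand{\lambdahat}{{\bm\lambda}}

\title{Primary endomorphisms and indecomposable parabolic bundles\\ over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Letellier's Hall--Littlewood formula for the number of geometrically indecomposable parabolic structures on a fixed vector bundle over $\bbP^1_{\F_q}$. It is valid for every $q$ and for marked points of any degree. Each term of the plethystic logarithm is a count of endomorphisms over $\F_q$ itself, and one double counting of matrices evaluates it. No characters, Galois descent or $q$-series identities are needed. We also give direct proofs of the companion formulas in terms of characters and of Higgs fields.
\end{abstract}

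\tableofcontents

\section{Introduction}

Let $k=\F_q$ and let $D=\fa_1+\cdots+\fa_r$, with $r\geq1$, be a reduced divisor on $\bbP^1_k$. Write $d_i=[k(\fa_i):k]$. A \emph{parabolic structure} $E$ on a vector bundle $\calE$ consists of a chain of $k(\fa_i)$-subspaces
$$
\calE(\fa_i)=E_{i0}\supseteq E_{i1}\supseteq E_{i2}\supseteq\cdots
$$
in each fibre $\calE(\fa_i)$, reaching zero after finitely many steps. There are no weights. The pair $(\calE,E)$ is a \emph{parabolic bundle}, and we call it \emph{geometrically indecomposable} when its pull-back to $\bbP^1_{\overline k}$ is indecomposable.

Let $\muhat=(\mu^1,\dots,\mu^r)$ be an $r$-tuple of partitions of the rank of $\calE$. Say that $E$ has \emph{type} $\muhat$ if $\dim E_{i,j-1}/E_{ij}=\mu^i_j$ for all $i,j$. We write $\calA^\calE_{\muhat,D}(q)$ for the number of $\Aut(\calE)$-orbits of geometrically indecomposable structures of type $\muhat$.

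\bigskip

Letellier \cite[Theorem 1.2.2]{Let} expressed these numbers through the plethystic logarithm of a series of Hall--Littlewood functions. His proof first writes $\calA^\calE_{\muhat,D}(q)$ as a character sum, starting from a character of $k^\times$ whose order is the rank. It then sorts tuples of conjugacy classes into types, evaluates the sum over each type by the method of \cite{HLRV}, and matches the result with the expansion of the logarithm.

There is a shorter route to formulas of this kind, which goes back to Hua \cite{Hua} for quivers. The shortest version we know is Schiffmann's \cite[\S2.2]{Sch}. Mozgovoy \cite{Moz} carried it out for general linear stacks, and Mellit \cite{Mel} treated parabolic bundles with rational marked points. In Schiffmann's version one factors the count of nilpotent endomorphisms using the Krull--Schmidt theorem. One evaluates the factors with the Fine--Herstein theorem \cite{FH} and Heine's identity. One then uses Galois descent to match indecomposables over $k$ with orbits of indecomposables over $\overline k$, and resums the result into a plethystic exponential. For marked points of higher degree one would also have to follow parabolic types along Galois orbits.

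The proof below keeps the Krull--Schmidt factorization and dispenses with the later steps.

\subsection{Main result}\label{main}

Fix integers $b_1>\cdots>b_l$ and variables $Y_1,\dots,Y_l$. For $\bv\in\mathbb{Z}_{\geq0}^l$ put $\calE^\bv=\bigoplus_u\calO(b_u)^{v_u}$ and $Y^\bv=\prod_uY_u^{v_u}$. For an $r$-tuple $\lambdahat$ of partitions of the rank of $\calE^\bv$, let
$$
\calH^\bv_{\lambdahat,D}(q)=\frac{\#\{g\in\Aut(\calE^\bv)\mid g(\fa_i)\text{ is unipotent of Jordan type }\lambda^i\text{ for all }i\}}{|\Aut(\calE^\bv)|}.
$$
Attach variables $\bx_i=\{x_{i1},x_{i2},\dots\}$ to the point $\fa_i$, and form the series
$$
\Omega_D(q)=1+\sum_{\bv\neq0}\sum_{\lambdahat}\calH^\bv_{\lambdahat,D}(q)\,Y^\bv\prod_{i=1}^r\tilde H_{\lambda^i}(\bx_i;q^{d_i}),
$$
where $\tilde H_\lambda$ is the modified Hall--Littlewood function (see \S\ref{Hall}).

The Adams operation $\psi_e$ is base change to $K=\F_{q^e}$. The divisor $D_K$ has its own series $\Omega_{D_K}(q^e)$, with one set of variables $\bx_\fb$ for each of its closed points $\fb$. We obtain $\psi_e\Omega_D(q)$ from that series by the substitution
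\begin{equation}\label{subst}
Y_u\mapsto Y_u^e,\qquad x_{\fb j}\mapsto x_{ij}^{[K(\fb):k(\fa_i)]}\quad\text{for $\fb$ above $\fa_i$}.
\end{equation}
With $\mu(e)$ the M\"obius function, the plethystic logarithm is
$$
\Log\Omega_D(q)=\sum_{e\geq1}\frac{\mu(e)}{e}\log\psi_e\Omega_D(q).
$$
Let $h_\mu$ denote the complete symmetric functions and $\langle\,,\rangle$ the Hall pairing. We prove the following (see Theorem \ref{total}).

\begin{theorem}[Letellier]\label{MAIN}
For all $q$ and $D$, all $\bfm\neq0$ and all types $\muhat$ on $\calE=\calE^\bfm$,
$$
\calA^\calE_{\muhat,D}(q)=\Big\langle{\rm Coeff}_{Y^\bfm}\big[(q-1)\Log\Omega_D(q)\big],\,h_{\mu^1}(\bx_1)\cdots h_{\mu^r}(\bx_r)\Big\rangle.
$$
\end{theorem}

\begin{remark}\label{convention}
If $e$ is prime to every $d_i$, then $\psi_e$ is the usual substitution $(q,\bx_i,Y)\mapsto(q^e,\bx_i^e,Y^e)$. Only the divisors $e$ of $\gcd(\bfm)$ contribute to the coefficient of $Y^\bfm$. So the usual substitution may be used whenever the $d_i$ are prime to $\gcd(\bfm)$, and in particular for rational points.

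In general the points of $D$ split over $K$, and (\ref{subst}) records this. Although \cite[\S3.2]{Let} displays the usual substitution, the rank two table of \cite[\S3.7]{Let} is computed with (\ref{subst}). The formula is false with the usual substitution, as \S\ref{example} shows.
\end{remark}

Here is the argument. Take an irreducible polynomial $P\in k[t]$ of degree $e$, and call an endomorphism $f$ \emph{$P$-primary} if $P(f)$ is nilpotent. Then $\psi_e\Omega_D(q)$ counts parabolic bundles \emph{over $k$} with a $P$-primary endomorphism. This condition can be tested modulo the radical, so all the series $\psi_e\Omega_D(q)$ factor over the \emph{same} set, that of the indecomposables over $k$. Counting matrices with a marked vector gives the logarithm of each factor. The theorem is then the identity $\sum_{e\mid m}\mu(e)=0$ for $m>1$. We never have to classify or count indecomposables over an extension of $k$.

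\bigskip

The individual ingredients are not new. The factorization is that of \cite{Sch}. The passage between primary and nilpotent endomorphisms appears in \cite{Hua}, and objects over $K$ are treated as objects with a $K$-action in \cite{DGT,Moz}. Series of endomorphisms with prescribed eigenvalues are evaluated in \cite{Moz}, by way of descent. Lemma \ref{cyclic} could be deduced from the formula of Gerstenhaber and Reiner \cite{Ger,Rei}, and marking a vector is a familiar device for counting matrices \cite{Lei,Ram}. Our contribution is to compute the Adams operations themselves as counts of primary endomorphisms, which removes descent from the problem.

No result of \cite{Let} is used. In \S\ref{companions}, which is not needed for Theorem \ref{MAIN}, we also prove the character formula and the Higgs formula \cite[Theorems 1.2.1 and 1.2.5]{Let} directly. We do not discuss the polynomiality and cohomological statements of \cite{Let}.

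\subsection{Example: Rank two with one marked point}\label{example}

Let $D$ be a single point of degree $d$, let $\calE=\calO^2$ and let $\muhat=((1,1))$. We need the coefficient of $Y^2x_1x_2$. In $\log\Omega_D(q)$ it is
$$
\frac{(q^d+1)+(q^2-1)}{|\GL_2(k)|}-\frac{1}{(q-1)^2}=\frac{q^{d-1}-1}{(q-1)(q^2-1)}.
$$
The coefficient of $Y^2$ in $\log\psi_2\Omega_D(q)$ is $\sum_jx_j^2/(q^2-1)$ for $d$ odd, and $(\sum_jx_j)^2/(q^2-1)$ for $d$ even. The theorem therefore gives
$$
\calA^\calE_{\muhat,D}(q)=\frac{q^d-q^{\gcd(2,d)}}{q^3-q}.
$$
As expected, this is the number of ${\rm PGL}_2(k)$-orbits on the points of $\bbP^1(\F_{q^d})$ of degree at least $3$. For $d=2$ the usual substitution would give $1/(q+1)$ instead of $0$.

\section{Parabolic bundles and primary endomorphisms: Generalities}

\subsection{Parabolic bundles}

Let $\calB$ be the category of parabolic bundles whose underlying bundle is isomorphic to some $\calE^\bv$. Morphisms are the bundle maps that respect the chains. Let $\calB_K$ be the analogous category for the divisor $D_K$ on $\bbP^1_K$. Sums and products over objects always run over isomorphism classes.

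\begin{nothing}\textbf{The Krull--Schmidt theorem.}\label{KS}
The category $\calB$ is additive, its Hom spaces are finite, and its idempotents split. We use the standard structure theorem for such categories (see \cite{At} and \cite[\S I.4, \S A.3]{ASS}).

(i) Every object is a finite sum $X\simeq\bigoplus_II^{n_I}$ of indecomposables, with unique multiplicities $n_I$.

(ii) Each $\End(I)$ is local. Its residue ring $k_I$ is a finite division ring, hence a field.

(iii) There is a surjective $k$-algebra map $\End(X)\to\prod_I\Mat_{n_I}(k_I)$ with nilpotent kernel.

\smallskip\noindent
Put $\delta_I=[k_I:k]$. The algebra $\End(I_{\overline k})=\End(I)\otimes_k\overline k$ has a nilpotent ideal with quotient $k_I\otimes_k\overline k\simeq\overline k^{\,\delta_I}$, and idempotents lift modulo nilpotent ideals. Hence \emph{the geometrically indecomposable objects are the indecomposables $I$ with $\delta_I=1$.}
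\end{nothing}

\begin{nothing}\textbf{Monomials.}
To $X=(\calE,E)$ with $\calE\simeq\calE^\bv$ we attach the monomial
$$
z^X=Y^\bv\prod_{i,j}x_{ij}^{\dim E_{i,j-1}/E_{ij}}.
$$
We have $z^{X\oplus X'}=z^Xz^{X'}$, and $z^X=1$ only for $X=0$. Each monomial comes from finitely many isomorphism classes. The infinite sums and products below therefore make sense coefficient by coefficient.
\end{nothing}

\subsection{Hall--Littlewood functions}\label{Hall}

Let $N$ be a nilpotent endomorphism of Jordan type $\lambda$ of a vector space $V$ over $\F_Q$. Then
\begin{equation}\label{flags}
\tilde H_\lambda(\bx;Q)=\sum_{V_\bullet}\prod_{j\geq1}x_j^{\dim V_{j-1}/V_j},
\end{equation}
where $V_\bullet$ runs over the $N$-stable chains $V=V_0\supseteq V_1\supseteq\cdots$ that reach zero.

This is classical (see \cite[\S2]{Mel}, where $\lambda$ is transposed), and it is a restatement of the definition $\tilde H_\lambda=\sum_\nu\mathcal U_\nu(1+N)\,s_\nu$ by unipotent characters $\mathcal U_\nu$. Indeed, the permutation character of $\GL(V)$ on chains with graded dimensions $\alpha=(\alpha_1,\alpha_2,\dots)$ is $\sum_\nu K_{\nu\alpha}\,\mathcal U_\nu$ by \cite{St}, and the Kostka number $K_{\nu\alpha}$ is the coefficient of $\bx^\alpha$ in the Schur function $s_\nu$.

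\subsection{Primary endomorphisms}

Fix a monic irreducible polynomial $P\in k[t]$ of degree $e$. An element $f$ of a finite $k$-algebra $R$ is \emph{$P$-primary} if $P(f)$ is nilpotent. The first lemma is the Jordan decomposition.

\begin{lemma}\label{Jordan}
The map $(s,N)\mapsto s+N$ is a bijection from the set of commuting pairs in $R$ with $P(s)=0$ and $N$ nilpotent onto the set of $P$-primary elements of $R$.
\end{lemma}

\begin{proof}
The element $P(s+N)$ is a multiple of $N$ in $k[s,N]$, so it is nilpotent. Let $M>\dim R$ be a power of $q^e$. Then $P$ divides $t^M-t$, so $(s+N)^M=s$ and the map is injective. If $f$ is $P$-primary, put $s=f^M$. Then $P(s)=P(f)^M=0$, and $f-s$ is nilpotent because it is a multiple of $P(f)$ in $k[f]$.
\end{proof}

For a finite extension $F$ of $k$, let $N_n$ be the number of $P$-primary elements of $\Mat_n(F)$, with $N_0=1$. Put
$$
Z_F(z)=\sum_{n\geq0}\frac{N_n}{|\GL_n(F)|}\,z^n.
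$$

\begin{lemma}\label{cyclic}
If $[F:k]=\delta$, then
$$
\frac1e\log Z_F(z)=\sum_{j\geq1,\ e\mid\delta j}\frac{z^j}{j\,(q^{\delta j}-1)}.
$$
\end{lemma}

\begin{proof}
Put $Q=q^\delta$. Let $c_j$ be the number of monic polynomials of degree $j$ in $F[t]$ that divide a power of $P$. We count the pairs $(f,v)$ with $f\in\Mat_n(F)$ a $P$-primary matrix and $v\in F^n$, according to the dimension $j$ of $W=F[f]v$.

To give $v$, $W$ and $f|_W$ is to give the independent vectors $v,fv,\dots,f^{j-1}v$ and the minimal polynomial $g$ of $f|_W$, which can be any monic polynomial of degree $j$. The matrix $f$ is $P$-primary if and only if $g$ divides a power of $P$ and the map induced on $F^n/W$ is $P$-primary. Once $f|_W$ and the induced map are chosen, there are $Q^{j(n-j)}$ choices for $f$. Hence
$$
Q^nN_n=\sum_{j=0}^n\Big(\prod_{i=0}^{j-1}(Q^n-Q^i)\Big)Q^{j(n-j)}c_jN_{n-j}=\sum_{j=0}^n\frac{|\GL_n(F)|}{|\GL_{n-j}(F)|}\,c_jN_{n-j}.
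$$
This says that
\begin{equation}\label{functional}
Z_F(Qz)=Z_F(z)\prod_g(1-z^{\deg g})^{-1},
\end{equation}
where $g$ now runs over the monic irreducible factors of $P$ in $F[t]$.

Take logarithms in (\ref{functional}). The coefficient of $z^j/j$ in $\log Z_F(z)$, multiplied by $Q^j-1$, is the sum of those $\deg g$ that divide $j$. This sum is the number of roots of $P$ in $\F_{q^{\delta j}}$, which is $e$ if $e\mid\delta j$ and $0$ otherwise.
\end{proof}

\section{Counting geometrically indecomposable parabolic bundles}

\subsection{The Adams operations over the ground field}

\begin{proposition}\label{Adams}
For any monic irreducible $P\in k[t]$ of degree $e$,
$$
\psi_e\Omega_D(q)=\sum_{X\in\calB}\frac{\#\{f\in\End(X)\mid f\text{ is $P$-primary}\}}{|\Aut(X)|}\,z^X.
$$
\end{proposition}

\begin{proof}
Take $K=k[t]/(P)$. The characteristic polynomial of an endomorphism of a bundle on $\bbP^1_K$ has constant coefficients. So the automorphisms that are unipotent at the points of $D_K$ are the $1+N$ with $N$ nilpotent. By (\ref{flags}), the product of Hall--Littlewood functions attached to $1+N$ enumerates the $N$-stable parabolic structures. The orbit-stabilizer formula then gives
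\begin{equation}\label{overK}
\Omega_{D_K}(q^e)=\sum_{(X',N)}\frac{z^{X'}}{|\Aut(X',N)|},
\end{equation}
where $X'\in\calB_K$ and $N\in\End(X')$ is nilpotent.

Let $\pi:\bbP^1_K\to\bbP^1_k$ be the projection, so that $\pi_*\calO=\calO[t]/(P)$. Through $\pi_*$, a vector bundle $\calE'$ on $\bbP^1_K$ is the same as a vector bundle $\calE$ on $\bbP^1_k$ with an endomorphism $s$ such that $P(s)=0$. (On both curves, the vector bundles are the torsion-free coherent sheaves.) We have $\pi_*\calO(b)=\calO(b)^e$, and
$$
\calE(\fa_i)=\bigoplus_{\fb\mid\fa_i}\calE'(\fb)\qquad\text{as a module over}\qquad k(\fa_i)\otimes_kK=\prod_{\fb\mid\fa_i}K(\fb).
$$
An $s$-stable subspace of $\calE(\fa_i)$ is thus a direct sum of $K(\fb)$-subspaces of the $\calE'(\fb)$. Hence $\calB_K$ is equivalent to the category of pairs $(X,s)$ with $X\in\calB$, $s\in\End(X)$ and $P(s)=0$. Comparing dimensions, we see that the substitution (\ref{subst}) takes $z^{X'}$ to $z^X$.

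A pair $(X',N)$ is now a triple $(X,s,N)$ with $N$ nilpotent and commuting with $s$. By Lemma \ref{Jordan} this is a pair $(X,f)$ with $f$ a $P$-primary endomorphism, and the identification respects isomorphisms. So (\ref{overK}) gives $\psi_e\Omega_D(q)=\sum_{(X,f)}z^X/|\Aut(X,f)|$. A second use of the orbit-stabilizer formula concludes the proof.
\end{proof}

\subsection{Main formula}

\begin{theorem}\label{total}
We have
$$
(q-1)\Log\Omega_D(q)=\sum_Iz^I,
$$
where $I$ runs over the geometrically indecomposable objects of $\calB$.
\end{theorem}

\begin{proof}
Fix $e$ and choose $P$ of degree $e$. An element of $\End(X)$ is $P$-primary, or invertible, exactly when its image under the map \ref{KS}(iii) is. The order of the kernel of that map therefore cancels from the fraction in Proposition \ref{Adams}. By \ref{KS}(i) we get
$$
\psi_e\Omega_D(q)=\prod_IZ_{k_I}(z^I),
$$
the product being over all indecomposables of $\calB$. Lemma \ref{cyclic} now gives
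$$
\Log\Omega_D(q)=\sum_I\sum_{j\geq1}\frac{(z^I)^j}{j\,(q^{\delta_Ij}-1)}\sum_{e\mid\delta_Ij}\mu(e).
$$
The inner sum vanishes unless $\delta_I=j=1$. By \ref{KS}, the $I$ with $\delta_I=1$ are the geometrically indecomposable objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The complete symmetric functions are dual to the monomial ones. So pairing with $\prod_ih_{\mu^i}(\bx_i)$ extracts the coefficient of $\prod_{i,j}x_{ij}^{\mu^i_j}$. By Theorem \ref{total}, the coefficient of $Y^\bfm\prod_{i,j}x_{ij}^{\mu^i_j}$ in $(q-1)\Log\Omega_D(q)$ is $\calA^{\calE^\bfm}_{\muhat,D}(q)$.
\end{proof}

\begin{remark}
The left side of Theorem \ref{total} is symmetric in each $\bx_i$. Hence the count is unchanged when the graded dimensions at $\fa_i$ are permuted, and nothing is lost by taking types to be tuples of partitions.
\end{remark}

\section{Connection with characters and Higgs fields}\label{companions}

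In this section $\calE=\calE^\bfm$ has rank $n$, and $E$ always denotes a parabolic structure of type $\muhat$ on $\calE$. For $f\in\End(\calE,E)$, let $\gr_{ij}f$ be the map induced on $E_{i,j-1}/E_{ij}$.

The two proofs follow the pattern of Crawley-Boevey and Van den Bergh \cite{CBV}: we sum over $E$ first, and show that only the geometrically indecomposable $E$ contribute. The first proof extends Letellier's argument for the determinant character \cite[\S3.3]{Let} to all generic tuples. The second is the Serre duality argument familiar from \cite{CB}. We claim no new idea here.

\subsection{Character formula}

Let $L_i\subseteq\GL_n$ be the block diagonal subgroup with blocks of sizes $\mu^i_j$. Let $\alpha_i$ be a linear character of $L_i(k(\fa_i))$, and let $R_i$ be its Harish-Chandra induction to $\GL_n(k(\fa_i))$.

The tuple $(\alpha_i)$ is \emph{generic} if the following holds for every Levi subgroup $M\subseteq\GL_n$ defined over $k$, with centre $Z_M$. Whenever elements $g_i\in\GL_n(k(\fa_i))$ satisfy $g_i^{-1}Z_M(k)g_i\subseteq L_i$ for all $i$, the character $c\mapsto\prod_i\alpha_i(g_i^{-1}cg_i)$ of $Z_M(k)$ is trivial if and only if $M=\GL_n$.

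\begin{theorem}[Letellier]
If $(\alpha_i)$ is generic, then
$$
\calA^\calE_{\muhat,D}(q)=\frac1{|\Aut(\calE)|}\sum_{f\in\Aut(\calE)}\prod_{i=1}^rR_i(f(\fa_i)).
$$
\end{theorem}

\begin{proof}
Define a linear character of $\Aut(\calE,E)$ by $\chi_E(f)=\prod_i\alpha_i\big((\gr_{ij}f)_j\big)$. The formula for induced characters reads $\prod_iR_i(f(\fa_i))=\sum_{E=fE}\chi_E(f)$. After exchanging the sums, the right side of the theorem becomes the number of orbits of $E$ with $\chi_E=1$. We show that these are the geometrically indecomposable ones.

If $X=(\calE,E)$ is geometrically indecomposable, each automorphism is a scalar times a unipotent element. Genericity makes $\chi_E$ trivial on scalars, which settles the case $n=1$. If $n>1$, genericity applied to the diagonal torus forces $q>2$. The $\alpha_i$ then factor through the determinants of the blocks, so they are trivial on unipotent elements. Thus $\chi_E=1$.

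Otherwise $\End(X)$ contains a subalgebra $S\neq k$ that is a product of fields. If $X$ is decomposable, take $S=k\times k$. If not, lift a generator of $k_X$ over $k$ to $f\in\End(X)$. This $f$ is primary for the minimal polynomial of the generator, and we take $S=k[s]$ with $s$ as in Lemma \ref{Jordan}.

The bundle $\calE$ comes from a vector bundle on $\bbP^1_S$. So there is a faithful $S$-module structure on $k^n$ such that $\calE(\fa_i)\simeq k^n\otimes_kk(\fa_i)$, compatibly with $S$, for every $i$. The centralizer $M$ of $S$ in $\GL_n$ is a proper Levi subgroup with $Z_M(k)=S^\times$. Since $S\otimes_kk(\fa_i)$ is semisimple, the chain at $\fa_i$ has an $S$-stable splitting. These splittings give elements $g_i$ with $g_i^{-1}S^\times g_i\subseteq L_i$ and $\chi_E(c)=\prod_i\alpha_i(g_i^{-1}cg_i)$ for $c\in S^\times$. By genericity, $\chi_E\neq1$.
\end{proof}

\subsection{Higgs fields with prescribed residues}

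Let $A_i\subseteq\mathfrak{gl}_n(k(\fa_i))$ be the orbit of a diagonal matrix with distinct eigenvalues $\xi_{ij}\in k(\fa_i)$ of multiplicities $\mu^i_j$. Consider all $\sum_id_i$ Galois conjugates of the $A_i$, and select $m$ eigenvalues, counted with multiplicity, from each of them. The tuple $\bA=(A_i)$ is \emph{generic} if the sum of the selected eigenvalues is zero for $m=n$ and is never zero for $0<m<n$.

Let $X^\calE_\bA$ be the set of maps $\varphi:\calE\to\calE\otimes\Omega^1(D)$ with $\Res_{\fa_i}\varphi\in A_i$ for all $i$. Put $d_\bA=\sum_id_i\dim A_i-2n^2+2$.

\begin{theorem}[Letellier]
If $\bA$ is generic, then
$$
\frac{|X^\calE_\bA|}{|\Aut(\calE)/k^\times|}=q^{d_\bA/2}\,\calA^\calE_{\muhat,D}(q).
$$
\end{theorem}

\begin{proof}
The eigenspaces of the residues determine a parabolic structure. This identifies $X^\calE_\bA$ with the set of pairs $(E,\varphi)$ such that
\begin{equation}\label{residue}
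(\Res_{\fa_i}\varphi-\xi_{ij})E_{i,j-1}\subseteq E_{ij}\qquad\text{for all }i,j.
\end{equation}
Fix $X=(\calE,E)$, and let $\calG$ be the sheaf of endomorphisms of $\calE$ that preserve $E$. Riemann--Roch gives $\chi(\calG)=n^2-\frac12\sum_id_i\dim A_i=1-d_\bA/2$.

The trace form identifies $\calG^\vee\otimes\Omega^1$ with the sheaf of those $\varphi$ whose residues map each $E_{i,j-1}$ into $E_{ij}$. So the local solutions of (\ref{residue}) form a torsor under $\calG^\vee\otimes\Omega^1$. Under Serre duality, $H^1(\calG^\vee\otimes\Omega^1)=\End(X)^*$, and the class of this torsor is, up to sign, the sum of residues
$$
\theta(f)=\sum_{i,j}{\rm Tr}_{k(\fa_i)/k}\big(\xi_{ij}\,{\rm tr}(\gr_{ij}f)\big).
$$
If $\theta\neq0$ there is no global solution. If $\theta=0$ the number of solutions is $|H^1(\calG)|=q^{d_\bA/2-1}|\End(X)|$.

If $X$ is geometrically indecomposable, each $f$ is a scalar plus a nilpotent, and $\theta=0$ by genericity with $m=n$. Otherwise, extend $\theta$ to $\End(X_{\overline k})$ and evaluate it on the projector onto a summand of rank $0<m<n$. The value is one of the sums in the definition of genericity, so $\theta\neq0$.

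Summing over $E$, we find
$$
\frac{|X^\calE_\bA|}{|\Aut(\calE)|}=q^{d_\bA/2-1}\sum_X\frac{|\End(X)|}{|\Aut(X)|},
$$
where $X$ runs over the $\calA^\calE_{\muhat,D}(q)$ geometrically indecomposable classes. Each $\End(X)$ is local with residue field $k$, so each term of the sum equals $q/(q-1)$.
\end{proof}

\end{document}
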